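\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cA}{\mathcal A}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}
\title[Integralization without quasi-compactness]{Logarithmic integralization and semistable reduction without quasi-compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Schimpf proved that a morphism of fs log algebraic stacks with quasi-compact source becomes integral after a log blow-up of the target. Allowing log modifications, we replace quasi-compactness by a condition that is necessary and sufficient, and we do the same for saturation. We determine the locally noetherian targets over which log blow-ups suffice. We then strengthen integrality to semistability. In particular, a quasi-compact log smooth morphism to a log regular stack has a semistable reduction that commutes with all strict smooth base changes, and another one that is an isomorphism wherever the morphism was already strictly semistable. Both rest on a relative form of the theorem of Adiprasito, Liu and Temkin.
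\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Log blow-ups do for integrality what ordinary blow-ups do for flatness. F.~Kato \cite{FK} proved this \'etale locally on the base, and Abramovich--Karu \cite{AK} and Molcho \cite{Mo} gave global statements for toroidal morphisms. The global integralization theorem of Hu and Schimpf \cite[\S5]{HS} applies to any morphism $f\colon X\to Y$ of algebraic stacks with fs log structures such that $X$ is quasi-compact. It provides a log blow-up $Y'\to Y$ with free log structure for which $X\times_YY'\to Y'$ is integral. The hypothesis on $X$ excludes, for instance, families over the whole stack of prestable curves. In this paper we find the exact hypothesis for integralization, and we strengthen the conclusion to semistability.

\subsection{Bounded morphisms}
For a geometric point $y$ of $Y$, let $\sigma_y$ be the cone dual to $\overline{\mathcal M}_{Y,y}$. A chart with dual cone $\sigma$ identifies each $\sigma_y$ in its domain with a face of $\sigma$. A morphism $f\colon X\to Y$ induces maps $a_x\colon\sigma_x\to\sigma_{f(x)}$.

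\begin{definition}\label{def:bounded}
For a cone $\sigma$, let $\Fin(\sigma)$ consist of the finite sets of isomorphism classes of maps of cones $\tau\to\sigma$ that are closed under restriction to faces of $\tau$. Such a set is restricted to a face $\rho$ of $\sigma$ by keeping the members that land in $\rho$. A \emph{bound} on $Y$ is a family $S_y\in\Fin(\sigma_y)$ which, locally on $Y$, is obtained by restriction from a single element of $\Fin(\sigma)$ for a chart $\sigma$.

We say that $f$ has \emph{bounded type} (resp.\ \emph{bounded lattice images}, \emph{bounded images}) if there is a bound $S$ such that, for every $x$ and every face $\tau$ of $\sigma_x$, the set $S_{f(x)}$ contains, respectively,
\begin{enumerate}
\item the map $a_x|_\tau$;
\item the subcone $a_x(\tau)$ with the lattice $a_x(N_\tau)$;
\item the subcone $a_x(\tau)$ with the lattice induced from $\sigma_{f(x)}$.
\end{enumerate}
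\end{definition}

Each condition implies the next. All three hold if $X$ is quasi-compact, and also if $f$ is quasi-compact and log smooth and $Y$ is log regular. A locally noetherian $Y$ has a cone complex $\Sigma(Y)$, and then $f$ has bounded images exactly when each cone of $\Sigma(Y)$ contains only finitely many images of cones of $X$. See Propositions~\ref{prop:bounded} and~\ref{prop:smooth}.

A \emph{log modification} is given by compatible subdivisions of the cones $\sigma_y$. A \emph{log alteration} may in addition pass to sublattices of finite index, that is, to a root stack. Either is \emph{projective} if the subdivision has a global rational support function. A projective log modification is a log blow-up over every quasi-compact open substack.

\begin{theorema}\label{A}
Let $f\colon X\to Y$ be any morphism of algebraic stacks with fs log structures.
\begin{enumerate}
\item There is a log modification $Y'\to Y$ such that $X\times_YY'\to Y'$ is integral if and only if $f$ has bounded images.
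\item There is a log alteration $Y'\to Y$ such that $X\times_YY'\to Y'$ is saturated if and only if $f$ has bounded lattice images.
\end{enumerate}
In both cases $Y'$ can be chosen projective over $Y$ and with free log structure.
\end{theorema}

This gives the sharp form of the statement in \cite{HS} that m-type morphisms with quasi-compact source can be made strict.

\begin{corollary}\label{cor:m}
An m-open (resp.\ m-\'etale, m-smooth, m-flat) morphism of fs log schemes becomes a strict local isomorphism (resp.\ strict \'etale, smooth, flat) after a log modification of the target if and only if it has bounded images.
\end{corollary}

\subsection{When log blow-ups suffice}
For quasi-compact $X$ and $Y$, Theorem~\ref{A}(1) recovers the theorem of Hu and Schimpf. Their theorem also produces a global log ideal when only $X$ is quasi-compact. The next result shows that no such ideal exists in general, and locates the obstruction in codimension two.

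\begin{theorema}\label{B}
For a locally noetherian algebraic stack $Y$ with fs log structure, the following are equivalent:
\begin{enumerate}
\item every morphism to $Y$ with bounded images becomes integral after a log blow-up;
\item every log modification of $Y$ is dominated by a log blow-up;
\item every two-dimensional cone of $\Sigma(Y)$ is a face of only finitely many cones, up to identification.
\end{enumerate}
If they hold, the log modification constructed for Theorem~\ref{A}(1) is a log blow-up.
\end{theorema}

For log regular $Y$, condition (3) says that the closure of each stratum of codimension two contains finitely many strata. It fails for the stack of prestable curves. It also fails for $\mathbb A^2\times Z$, where $Z$ is the smooth toric surface with rays $(1,n)$, $n\in\ZZ$. So the theorem of Hu and Schimpf does not extend verbatim even to proper birational toric morphisms with smooth separated target.

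\subsection{Semistable reduction}
We call $f$ \emph{monoidally semistable} if $X$ and $Y$ have free log structures and each $a_x$ sends primitive ray generators to primitive ray generators or to zero. Such a morphism is saturated, and in particular integral. If moreover $f$ is log smooth and $Y$ is log regular, then $f$ is \emph{semistable}: it is smooth locally a product of families $t=x_1\cdots x_r$. A \emph{reduction} of $f$ consists of a projective log alteration $Y'\to Y$ and a projective log modification $X'\to X\times_YY'$. We call it (monoidally) semistable if $X'\to Y'$ is.

\begin{theorema}\label{C}
Every morphism $f\colon X\to Y$ of bounded type has a monoidally semistable reduction. It can be chosen for all pairs $(f,S)$, with $S$ a bound as in Definition~\ref{def:bounded}(1), in such a way that it commutes with arbitrary strict morphisms in source and target, the bound being pulled back.
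\end{theorema}

\begin{corollary}\label{cor:local}
Quasi-compact log smooth morphisms to log regular algebraic stacks have semistable reductions that commute with every strict smooth base change. In particular, they commute with restriction to open substacks of the base.
\end{corollary}

Adiprasito, Liu and Temkin \cite{ALT} proved semistable reduction for finite cone complexes, compatibly with \emph{surjective} local isomorphisms; see also \cite[\S1.2]{ATW}. They note in \cite[\S2.2]{ALT} that one would ideally like a local construction, but that the alteration must depend on entire fibers. Corollary~\ref{cor:local} shows that locality on the base can be achieved.

Unlike Theorem~\ref{A}, Theorem~\ref{C} gives only a sufficient condition. Its hypothesis cannot be weakened to bounded lattice images (Example~\ref{ex:unbounded}), and we do not know an exact criterion.

\subsection{Preserving the semistable locus}
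A semistable morphism is \emph{strictly semistable} if the boundary divisors of source and target have simple normal crossings.

\begin{theorema}\label{D}
Let $f\colon X\to Y$ be a quasi-compact log smooth morphism to a log regular algebraic stack, and suppose that $f$ is strictly semistable over an open substack $U\subset Y$. Then $f$ has a strictly semistable reduction such that $Y'\to Y$ and $X'\to X$ are isomorphisms over $U$.
\end{theorema}

To our knowledge this is new even for toric morphisms of varieties. It is an analogue for families of resolution that preserves the simple normal crossings locus; compare \cite{Wl}. The statement is false if the word ``strictly'' is removed, and no construction compatible with automorphisms can satisfy it (Example~\ref{ex:monodromy}).

The main step for Theorems~\ref{C} and~\ref{D} is Theorem~\ref{thm:relative}, a relative version of \cite[Theorem 2.7]{ALT}. We use the latter as a black box. The idea of constructing subdivisions for all cones at once, by induction on the dimension, is taken from Nizio\l{} \cite{Ni} and from \cite[\S5]{HS}.

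\subsection{Conventions}
All log structures and fiber products are fs, and log regular stacks are locally noetherian. A \emph{cone} $\sigma$ is a strictly convex rational polyhedral cone with a lattice $N_\sigma$ in its span. We write $\sigma^\circ$ and $\partial\sigma$ for its relative interior and boundary. Subcones are rational polyhedral. The \emph{vertices} of $\sigma$ are the primitive generators of its rays, and its \emph{barycenter} is their sum. It is \emph{regular} if its vertices form a basis of $N_\sigma$. A \emph{chart} $(V,\sigma)$ of $Y$ is a strict smooth morphism $V\to Y$ from a scheme together with a strict morphism from $V$ to the Artin cone $\cA_\sigma$. Every geometric point $y$ has a chart with $\sigma=\sigma_y$.

\section{Cone complexes and log alterations}
In this section we fix the combinatorial language, relate it to log stacks, and make Definition~\ref{def:bounded} explicit.

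\subsection{Complexes}
We use generalized cone complexes as in \cite{ACP}, possibly infinite.

\begin{definition}
A \emph{complex} is a collection of cones, closed under faces, with a collection of isomorphisms between them called \emph{identifications}. These contain the identities and are closed under composition, inverses and restriction to faces. A complex is \emph{finite} if it has finitely many classes of cones under identification. It is \emph{simple} if no two distinct rays of one cone are identified.

A \emph{map} $f\colon X\to B$ of complexes gives, compatibly with faces, a map from each cone of $X$ to a cone of $B$ that meets the relative interior of the latter. Each identification in $X$ must lie over one in $B$. For a subcomplex $A\subset B$ we write $X_A$ for its preimage.
\end{definition}

Subcomplexes, subdivisions and functions are always compatible with faces and identifications. In a simple complex there is at most one identification between two cones. We then glue along the identifications and obtain an ordinary cone complex into which every cone embeds. Subdivisions of simple complexes are simple. A subcomplex is \emph{full} if it contains every nonzero cone all of whose rays it contains.

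An \emph{alteration} $B'\to B$ is a subdivision together with finite index sublattices, compatible with faces. A \emph{support function} for it is a function $\phi\le0$ which on each cone of $B$ is convex and piecewise linear with rational slopes, and whose domains of linearity give the subdivision. A \emph{projective} alteration comes with a support function. It is \emph{trivial on} a subcomplex $A$ if it changes neither the cones nor the lattices of $A$ and $\phi|_A=0$. We use the following standard facts \cite{KKMS}.
\begin{enumerate}
\item[(P1)] For a map $f\colon X\to B$, the cones $\tau\cap f^{-1}(\sigma')$ with the preimage lattices form an alteration $X\times_BB'$ of $X$, with support function $\phi\circ f$.
\item[(P2)] If $B$ is finite and $\phi'$ is a support function for $B''\to B'$, then $\phi+\epsilon\phi'$ is one for $B''\to B$ for small rational $\epsilon>0$.
\item[(P3)] A star subdivision of a simple complex is projective, and trivial on the cones that do not contain its center.
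\end{enumerate}

The next lemma is a familiar way to extend subdivisions; compare \cite{AR}.

\begin{lemma}\label{lem:cone}
Let $B$ be a finite complex and $C'$ a projective subdivision of a subcomplex $C$. Choose rational points $b_\gamma\in\gamma^\circ$ for the nonzero cones $\gamma\notin C$, compatibly with identifications. In order of increasing dimension, subdivide each such $\gamma$ by joining $b_\gamma$ to the subdivision of $\partial\gamma$.

The resulting subdivision $B'$ has a support function that extends the given one and vanishes on the rays of $B$ outside $C$. The subcomplex $C'$ is full in $B'$. If $C'$ is simple (resp.\ simplicial), so is $B'$.
\end{lemma}
\begin{proof}
Let $\dim\gamma\ge2$ and suppose $\phi$ is defined on $\partial\gamma$. Each point of $\gamma$ is uniquely $q+sb_\gamma$ with $q\in\partial\gamma$ and $s\ge0$. The function $-s$ is a support function for the star subdivision of $\gamma$ at $b_\gamma$, and $\phi(q)$ is one for the further subdivision. By (P2) we may put $\phi(q+sb_\gamma)=\phi(q)-Ms$ for a large integer $M$ depending only on the class of $\gamma$.

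A cone of $B'$ is spanned by a possibly zero cone of $C'$ and the points $b_\gamma$ along a chain of cones outside $C$. Identifications preserve $C$ and $\dim\gamma$. This gives the remaining claims.
\end{proof}

We call this operation \emph{coning off}. Unless stated otherwise, $b_\gamma$ is the barycenter.

\begin{lemma}\label{lem:resolve}
A finite simple complex has a regular projective subdivision that is trivial on all its regular cones.
\end{lemma}
\begin{proof}
Cone off the non-regular cones to make the complex simplicial. Then lower the multiplicities as in \cite[Chapter I, \S2]{KKMS}, by star subdivisions at nonzero lattice points $\sum c_iv_i$, where the $v_i$ are the vertices of a cone and $0\le c_i<1$. Such a point never lies in a regular cone.
\end{proof}

\subsection{From cones to log stacks}\label{sec:stacks}
Let $F$ assign a set $F(\sigma)$ to each cone, contravariantly for isomorphisms onto faces. We write $F(Y)$ for the set of families $s_y\in F(\sigma_y)$, compatible with morphisms of geometric points, such that $Y$ is covered by charts $(V,\sigma)$ on which the family is restricted from one element of $F(\sigma)$. Thus a bound is an element of $\Fin(Y)$. A natural map $F\to G$ induces a map $F(Y)\to G(Y)$ that commutes with strict pullback.

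If $F(\sigma)$ is the set of alterations of $\sigma$, an element $(\sigma'_y)$ of $F(Y)$ defines a log alteration $Y'\to Y$. On a chart it is pulled back from the corresponding toric stack over $\cA_\sigma$. These local models glue, because each represents the subfunctor of those $T\to Y$ for which every $\sigma_t\to\sigma_y$ factors through a cone of $\sigma'_y$ with its lattice. The cones of the points of $X\times_YY'$ over $x$ belong to $\sigma_x\times_{\sigma_{f(x)}}\sigma'_{f(x)}$, and every cone of this alteration is a face of one of them.

Log blow-ups are the log modifications having a support function with integral slopes \cite{KKMS,Ni}. A log ideal $I$ gives $\phi=\max_{m\in I}(-m)$. Conversely, $\phi$ gives the ideals $\{m\mid m\ge-\phi\}$. These are compatible with faces, as one sees by adding to an extension of $m$ a large multiple of a form vanishing exactly on the face. Over a quasi-compact open substack, any support function has an integral multiple.

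We also use the standard criteria for integrality \cite[I.4.6.3, I.4.7.5, I.4.7.7]{Og} and saturation (\cite[Lemmas 4.1 and 5.2]{AK}, \cite[\S2.1]{Mo}, \cite[II.4.2]{Ts}).
\begin{enumerate}
\item[(I)] If $f$ is integral, then each $a_x$ maps every face $\tau$ onto a face.
\item[(S)] If $f$ is saturated, then in addition $a_x(N_\tau)=N_{a_x(\tau)}$.
\end{enumerate}
Both converses hold when $Y$ has free log structure.

Now let $Y$ be locally noetherian. For a chart $(V,\sigma)$ and a face $\rho\subset\sigma$, let $V(\rho)$ be the closed set of points $v$ with $\rho\subset\sigma_v$. The cones of $\Sigma(Y)$ are the faces of the cones $\sigma_y$. Its identifications are generated by morphisms of geometric points and by identifying the copies of $\rho$ at two points of one connected component of some $V(\rho)$. This is the complex underlying the Artin fan of \cite{ACMW}.

\begin{lemma}\label{lem:sigma}
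For locally noetherian $Y$, the set $F(Y)$ consists of the families $s_\rho\in F(\rho)$, $\rho\in\Sigma(Y)$, that are compatible with faces and identifications. A morphism of locally noetherian log stacks induces a map $\Sigma(X)\to\Sigma(Y)$.
\end{lemma}
\begin{proof}
Near any point, two charts embed the nearby cones into the cone of that point in the same way. Hence for $s\in F(Y)$ the function $v\mapsto s_v|_\rho$ is locally constant on $V(\rho)$. Conversely, take a noetherian chart $(V,\sigma_y)$ at $y$, and remove the components of the sets $V(\rho)$ that do not contain $y$. On what remains, a compatible family satisfies $s_v=s_y|_{\sigma_v}$.

The identifications in $\Sigma(X)$ are generated by those from any covering family of charts. We may use charts $W$ that map compatibly to charts $V$ of $Y$. Then $W(\tau)$ maps into $V(\rho)$, where $\rho$ is the smallest face containing the image of $\tau$. This proves the last claim.
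\end{proof}

\subsection{Basic properties of boundedness}
For a face $\tau$ of some $\sigma_x$, call the map from $\tau$ to the smallest face of $\sigma_{f(x)}$ containing its image a \emph{type} of $f$.

\begin{proposition}\label{prop:bounded}
\begin{enumerate}
\item Bounded type implies bounded lattice images, which implies bounded images.
\item If $X$ is quasi-compact, then $f$ has bounded type.
\item Let $Y$ be locally noetherian. For $\sigma\in\Sigma(Y)$, let $T(\sigma)$ be the set of isomorphism classes of composites of a type $\tau\to\rho$ with an identification of $\rho$ with a face of $\sigma$. Then $f$ has bounded type if and only if every $T(\sigma)$ is finite. It has bounded images if and only if the members $a$ of each $T(\sigma)$ have finitely many images $a(\tau)$. It has bounded lattice images if and only if, in addition, the indices $[N_{a(\tau)}:a(N_\tau)]$ are bounded for each $\sigma$.
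\end{enumerate}
\end{proposition}
\begin{proof}
(1) Replace each member $a\colon\tau\to\sigma$ of $S\in\Fin(\sigma)$ by the cone $a(\tau)$ with all lattices between $a(N_\tau)$ and $N_\sigma\cap\spn a(\tau)$. Every face of $a(\tau)$ is the image of a face of $\tau$, so this defines a natural map $\Fin\to\Fin$. It gives both implications.

(2) Finitely many charts for $f$ cover $X$, so there are finitely many types up to isomorphism. Let $S_y$ consist of all composites of a type with an arbitrary isomorphism onto a face of $\sigma_y$.

(3) The family $T$ is closed under faces of $\tau$ and compatible with faces and identifications. By Lemma~\ref{lem:sigma}, a bound as in Definition~\ref{def:bounded} must contain the members of $T(\sigma)$, or their images with the relevant lattices. Conversely, under the stated finiteness conditions we obtain a bound from $T$ itself, from its images with the induced lattices, or from the construction in (1).
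\end{proof}

If $Y$ is log regular, each $V(\rho)$ is normal and the points with cone $\rho$ are dense in it \cite[\S\S4 and 7]{KK}. Hence the classes of cones of $\Sigma(Y)$ correspond to the strata of $Y$, and the strata are irreducible.

\begin{proposition}\label{prop:smooth}
Let $f\colon X\to Y$ be quasi-compact and log smooth, with $Y$ log regular.
\begin{enumerate}
\item Every stratum of $X$ dominates a stratum of $Y$, and finitely many lie over each stratum of $Y$.
\item The morphism $f$ has bounded type, with a canonical bound that commutes with strict smooth base change.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Take compatible charts $(W,\tau)\to(V,\sigma)$ at $x$ and $f(x)$. The morphism $W\to V\times_{\cA_\sigma}\cA_\tau$ is strict and log smooth, hence smooth. The closed stratum of $\cA_\tau$ is smooth over that of $\cA_\sigma$, so $W(\tau)\to V(\sigma)$ is smooth. This proves dominance. If an affine chart $V$ meets a stratum of $Y$, then all strata over it meet the noetherian stack $X\times_YV$, so there are finitely many.

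(2) Lift $y$ to a smooth atlas. Let $S_y$ be the set of maps $\sigma_x\to\sigma_{y'}\subset\sigma_y$, where $y'$ runs over the geometric points of the strict henselization at $y$ and $x$ lies over $y'$. Smooth morphisms induce surjections of strict henselizations. So $S_y$ is independent of the atlas and commutes with strict smooth base change.

To see that $S$ is a bound, choose an affine chart $(V,\sigma_y)$ at $y$ for which all $V(\rho)$ are irreducible. Let $S_V$ be the set of maps $\sigma_x\to\sigma_y$ for the points $x$ of $X\times_YV$. It is finite because $f$ is quasi-compact, and closed under faces because $X$ is log regular. By (1), each member occurs over the generic point of some $V(\rho)$. That point generizes $v\in V$ exactly when $\rho\subset\sigma_v$. Hence $S_v=S_V|_{\sigma_v}$.
\end{proof}

\section{Proof of Theorem~\ref{A}}
The aim of this section is to subdivide all cones of $Y$, one dimension at a time, without changing what has already been built. The first lemma adapts a classical argument of piecewise linear topology \cite[Chapter 1]{Ze}.

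\begin{lemma}\label{lem:zeeman}
Let $B$ be a finite simple complex and $A$ a subcomplex. Let $K$ be a finite set of subcones of cones of $B$, closed under faces. Suppose that each $\kappa\in K$ meets $A$ in a union of cones of $A$. Then $B$ has a projective subdivision, trivial on $A$, in which each $\kappa\in K$ is a union of cones.
\end{lemma}
\begin{proof}
We treat the members of $K$ in order of increasing dimension. So assume that $\partial\kappa$ is a union of cones of the current subdivision. Cone off all cones $\gamma\notin A$, choosing $b_\gamma\in\gamma^\circ\cap\kappa$ whenever this set is non-empty. We show by induction on $\dim\gamma$ that $\gamma\cap\kappa$ is a union of new cones.

This is clear if $\gamma\subset\kappa$ or $\gamma^\circ\cap\kappa=\emptyset$. Otherwise $\gamma\notin A$, and $\gamma^\circ$ does not meet $\partial\kappa$. Given a point of $\gamma\cap\kappa$, subtract the largest multiple of $b_\gamma$ that keeps it in $\gamma\cap\kappa$. The result lies in $\partial\gamma$ or in $\partial\kappa$, hence in $\partial\gamma$. Thus $\gamma\cap\kappa=\RR_{\ge0}b_\gamma+(\partial\gamma\cap\kappa)$, which completes the induction.
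\end{proof}

\begin{proposition}\label{prop:flat}
Let $B$ be any complex. Suppose each cone $\sigma$ carries a finite set $K_\sigma$ of subcones, closed under faces and compatible with identifications, such that $K_\rho=\{\kappa\in K_\sigma\mid\kappa\subset\rho\}$ for each face $\rho$. Then $B$ has a regular, simple, projective subdivision in which all these subcones are unions of cones. Moreover:
\begin{enumerate}
\item[(a)] its support function vanishes on the rays of $B$;
\item[(b)] on each cone $\sigma$ it refines the join of the barycenter with the subdivision of $\partial\sigma$.
\end{enumerate}
\end{proposition}
\begin{proof}
Leave the rays unchanged, with $\phi=0$. Suppose the subdivision and $\phi$ have been built in dimensions less than $d$, where $d\ge2$. Let $\sigma$ represent a class of $d$-dimensional cones, and let $\bar\sigma$ be the finite subcomplex it generates. The cones of $\bar\sigma$ of smaller dimension already have a regular simple subdivision $C'$.

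Coning off gives a simple subdivision $B_1$ of $\bar\sigma$ and extends $\phi$. For $\kappa\in K_\sigma$ and a proper face $\rho$, we have $\kappa\cap\rho\in K_\rho$. So the intersections of the members of $K_\sigma$ with the cones of $B_1$ satisfy the hypothesis of Lemma~\ref{lem:zeeman} for $A=C'$. Apply that lemma and then Lemma~\ref{lem:resolve}. Both are trivial on $C'$, so by (P2) the resulting support function still extends $\phi$. Different classes of dimension $d$ are treated independently.
\end{proof}

Let $\mathbf B$ be the complex of all pairs $(\sigma,S)$ with $S\in\Fin(\sigma)$. Its faces are the pairs $(\rho,S|_\rho)$, and all isomorphisms of pairs are identifications. We apply Proposition~\ref{prop:flat} once to $\mathbf B$, taking for $K$ the images of the members of $S$. This gives a natural map from $\Fin$ to regular projective subdivisions. Hence every bound $S$ on $Y$ defines a projective log modification $Y_S\to Y$ with free log structure.

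\begin{proof}[Proof of Theorem~\ref{A}]
Suppose $S$ bounds the images of $f$, and let $Y'=Y_S$. Fix $x$, and write $y=f(x)$ and $a=a_x$. Let $\tau'$ be a cone of $\sigma_x\times_{\sigma_y}\sigma'_y$. Then $\tau'=\tau\cap a^{-1}(\gamma)$, where $\tau$ is a face of $\sigma_x$, $\gamma\in\sigma'_y$, and $\tau'$ meets $\tau^\circ\cap a^{-1}(\gamma^\circ)$. The cone $a(\tau)$ is a union of cones of $\sigma'_y$ and meets $\gamma^\circ$, so it contains $\gamma$. Hence $a(\tau')=\gamma$, and the base change is integral by the converse of (I).

Now suppose $S$ bounds the lattice images. For a vertex $v$ of the subdivision of $(\sigma,S)$, let $m(v)$ be the least positive integer such that $m(v)v$ lies in the lattice of every injective member of $S$ containing $v$. Since $S$ is closed under faces, $m(v)$ is unchanged when $\sigma$ is replaced by a face containing $v$. Give each cone $\gamma$ of the subdivision the lattice $N'_\gamma$ generated by the $m(v)v$. This defines a projective log alteration with free log structure. With the notation above, $N'_\gamma\subset a(N_\tau)$. The cone $\tau'$ spans $\spn\tau\cap a^{-1}(\spn\gamma)$, so its lattice is $N_\tau\cap a^{-1}(N'_\gamma)$, which surjects onto $N'_\gamma$. The base change is therefore saturated.

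Conversely, let $(\sigma'_y)$ define a log alteration. Let $S_y$ consist of the subcones $\kappa\subset\sigma_y$ that are unions of cones of $\sigma'_y$, each taken with all sublattices of $N_\kappa$ that contain the lattices of these cones. This is a bound. If the base change is integral, then by (I) each face $\tau$ of $\sigma_x$ is a union of cones that map onto cones of $\sigma'_y$. So $a(\tau)$, with the induced lattice, belongs to $S_y$. If the base change is saturated, then by (S) the same holds with the lattice $a(N_\tau)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:m}]
Each m-type is stable under base change, and an exact morphism of a given m-type is a strict morphism of the corresponding type \cite[Propositions 1.9 and 1.11]{HS}. Integral morphisms are exact and strict morphisms are integral, so the claim follows from Theorem~\ref{A}(1).
\end{proof}

\section{Proof of Theorem~\ref{B}}
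Here we decide when a rational support function can be replaced by an integral one. We work on $\Sigma(Y)$, using Lemma~\ref{lem:sigma}.

\begin{proof}[Proof of Theorem~\ref{B}]
$(1)\Rightarrow(2)$. A log modification $X\to Y$ becomes an isomorphism after base change along itself, so it has bounded images. Suppose a log blow-up $Y'$ makes it integral. By the last paragraph of the proof of Theorem~\ref{A}, each cone of $X$ is a union of cones of $Y'$. Hence $Y'$ dominates $X$.

$(2)\Rightarrow(3)$. Suppose a two-dimensional cone $\rho$ is identified with a face of each of the cones $\sigma_1,\sigma_2,\dots$, which lie in distinct classes and have dimension at least three. Fix these identifications. Choose a vertex $r$ of $\rho$ and lattice points $v\in\rho^\circ$ and $w_n\in\sigma_n^\circ$. Put
\[
\kappa_{n,j}=\langle v,\,w_n+jr\rangle\subset\sigma_n,\qquad 1\le j\le n.
\]
Transport these cones and their faces along all identifications. Apart from $0$ and $\langle v\rangle$, the faces of $\kappa_{n,j}$ meet $\sigma_n^\circ$, so each cone of $\Sigma(Y)$ receives only finitely many subcones. Proposition~\ref{prop:flat} gives a log modification in which every $\kappa_{n,j}$ is a union of cones.

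Suppose that a log blow-up with integral support function $\phi$ dominates it. Near $v$, the restriction $\phi|_{\sigma_n}$ is the maximum of finitely many integral linear forms $\ell$ with $\ell(v)=\phi(v)$. The integers $\ell(r)$ lie between the left and right derivatives of $\phi|_\rho$ at $v$ in the direction $r$. Let $c$ be the difference of these derivatives, which does not depend on $n$. For small $\epsilon>0$, the convex function
\[
s\longmapsto\phi\bigl(v+\epsilon(w_n+sr)\bigr),\qquad 0\le s\le n+1,
\]
therefore has at most $c$ break points.

On the other hand, it breaks at each $s=j$ with $1\le j\le n$. Otherwise a short segment in the direction $r$ centered at $v+\epsilon(w_n+jr)$ would lie in one cone of the blow-up, and hence in the smallest cone containing its midpoint. That cone is contained in $\kappa_{n,j}$, whereas $r\notin\spn\kappa_{n,j}$. Thus $n\le c$ for all $n$, a contradiction.

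$(3)\Rightarrow(1)$. Let $\phi$ be the support function of $Y_S$ for a bound $S$. For each class of cones $\sigma$ we define a function $\phi_\sigma\le0$ on $\Sigma(Y)$. On the subcomplex $\bar\sigma$ generated by $\sigma$, it equals $\phi$. On the other cones $\gamma$ we proceed by increasing dimension. If $\phi_\sigma$ vanishes on $\partial\gamma$, we extend it by zero. Otherwise we extend it by coning off, as in Lemma~\ref{lem:cone}.

The function $\phi_\sigma$ is convex on each cone of $\Sigma(Y)$. By Proposition~\ref{prop:flat}(b), it is linear on each cone of $Y_S$. By Proposition~\ref{prop:flat}(a), it is nonzero on $\gamma$ only if $\gamma$ and $\sigma$ have identified two-dimensional faces. By (3), each $\phi_\sigma$ is therefore nonzero on finitely many classes, and finitely many $\phi_\sigma$ are nonzero on each cone.

Choose positive integers $m_\sigma$ such that $m_\sigma\phi_\sigma$ has integral slopes. The sum $\sum_\sigma m_\sigma\phi_\sigma$ is then well defined, convex on each cone, and linear with integral slopes on the cones of $Y_S$. On $\sigma$ one of its summands is $m_\sigma\phi$, so its domains of linearity are exactly those of $\phi$. Hence $Y_S$ is a log blow-up.
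\end{proof}

\section{Relative semistable reduction for cone complexes}
We now prove the combinatorial result behind Theorems~\ref{C} and~\ref{D}.

\subsection{Reductions}
A map $f\colon X\to B$ of complexes is \emph{semistable} if both complexes are regular and each vertex of $X$ maps to a vertex of $B$ or to zero. A \emph{reduction} $(X',B')$ of $f$ is a projective alteration $B'\to B$ together with a projective subdivision $X'\to X\times_BB'$. It is \emph{trivial over} $A\subset B$ if these are trivial on $A$ and on $X_A$, respectively. By (P1) and (P2), reductions of maps of finite complexes can be composed, and triviality over $A$ is preserved.

\begin{theorem}[{\cite[Theorem 2.7]{ALT}}]\label{thm:ALT}
Every map of finite simple complexes has a semistable reduction.
\end{theorem}

To match conventions, one first takes barycentric subdivisions. The complexes are then simplicial, and two cones that meet do so in a common face. The support functions can be taken rational, and they become nonpositive after subtracting conewise linear functions.

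\begin{lemma}\label{lem:extend}
Let $f\colon X\to B$ be a map of finite complexes and $C\subset B$ a subcomplex. Let $(X'_C,C')$ be a semistable reduction of $X_C\to C$ with $X'_C$ and $C'$ simple. Then it extends, with its support functions, to a reduction $(X',B')$ of $f$ such that $X'$ and $B'$ are simple, $B'$ is regular, and $C'$ is full in $B'$.
\end{lemma}
\begin{proof}
Cone off the cones of $B$ outside $C$. Give each resulting simplicial cone the lattice generated by the vertices of $C'$ and the barycenters that span it. This defines $B'$. Then cone off the cones of $X\times_BB'$ outside $X_C\times_CC'$. The claims follow from Lemma~\ref{lem:cone}.
\end{proof}

\begin{lemma}\label{lem:edges}
Let $Z$ be a finite regular simple complex, and let $u$ be a conewise linear function whose values at the vertices are integers $\le1$. There is a regular projective subdivision $Z_1$, trivial on the cones where $u\ge0$, such that $u$ does not change sign on any cone of $Z_1$. Each new vertex has $u\le0$ and is of the form $w+x_1+\dots+x_r$, where $w$ and the $x_i$ are vertices of $Z$ with $u(w)<0$ and $u(x_i)=1$.
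\end{lemma}
\begin{proof}
Fix a vertex $x$ with $u(x)=1$. As long as there is an edge $\langle x,w\rangle$ with $u(w)<0$, take the star subdivision at $x+w$. This preserves regularity, and $u(x+w)=u(w)+1\le0$. Among the edges containing $x$, the only change is that $\langle x,w\rangle$ is replaced by $\langle x,x+w\rangle$. So the process stops, and then $u\ge0$ on all cones containing $x$.

Repeat this for the other vertices with $u=1$. No new such vertices appear, and cones on which $u\ge0$ are never subdivided.
\end{proof}

\subsection{The relative theorem}
Let $Z$ be a regular simple complex and $E$ a set of vertices. We write $Z\setminus E$ for the subcomplex of cones with no vertex in $E$. Each cone of $Z$ is a product $\tau_E\times\tau_1$, with $\tau_E$ spanned by vertices in $E$ and $\tau_1\in Z\setminus E$. So there is a projection $Z\to Z\setminus E$. The pullback of an alteration along this projection has the cones $\tau_E\times\tau_1'$.

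\begin{theorem}\label{thm:relative}
Let $f\colon X\to B$ be a map of finite simple complexes that is semistable over a subcomplex $A\subset B$. Then $f$ has a semistable reduction that is trivial over $A$.
\end{theorem}
\begin{proof}
We use induction on the number $n$ of vertices of $A$. By Lemmas~\ref{lem:extend} and~\ref{lem:resolve}, we may assume that $X$ and $B$ are regular and that $A$ is full. We may then add all zero cones of $B$ to $A$.

Suppose $n=0$. As in \cite[\S2.3]{ALT}, let $E$ be the set of vertices of $X$ that map to zero, and let $W=X\setminus E$. Then $f$ factors through the projection $X\to W$. If $(W',B')$ is a semistable reduction of $W\to B$, given by Theorem~\ref{thm:ALT}, then $(X\times_WW',B')$ is as required.

Now let $n>0$ and fix a vertex $e$ of $A$.

\emph{Step 1: forgetting $e$.} Let $p\colon B\to D=B\setminus e$ be the projection, and let $g=p\circ f$. Since $A$ is full, $p^{-1}(A\setminus e)=A$. Thus the part of $g$ over $A\setminus e$ is $X_A\to A\setminus e$, which is semistable. By induction, $g$ has a semistable reduction $(X',D')$ that is trivial over $A\setminus e$.

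Put $B'=B\times_DD'$. This complex is regular, $B'\setminus e=D'$, and $X\times_BB'=X\times_DD'$. So $(X',B')$ is a reduction of $f$, trivial over $A$. Replacing $f$ by it, we may assume that $g$ is semistable. We still have $g^{-1}(A\setminus e)=X_A$. Hence every vertex $w$ of $X$ outside $X_A$ satisfies
\begin{equation}\label{eq:vertex}
f(w)=v+t(w)e,\qquad v\text{ a vertex of }B\text{ outside }A,\quad t(w)\in\ZZ_{\ge0}.
\end{equation}

\emph{Step 2: semistability near $e$.} Choose an integer $k\ge1$ with $k\ge t(w)$ for all these $w$. Let $u$ be the conewise linear function on $B$ with value $1$ at $e$, value $0$ at the other vertices of $A$, and value $-k$ at the vertices outside $A$. Then $u\circ f$ equals $1$ at the vertices of $X$ that map to $e$, equals $0$ at the other vertices of $X_A$, and is $\le0$ at all remaining vertices.

Apply Lemma~\ref{lem:edges} to $(B,u)$ and to $(X,u\circ f)$. We get regular subdivisions $B_1$ and $X_1$, trivial on $A$ and on $X_A$. Let $B_1^+$ and $X_1^+$ be the subcomplexes on which the respective function is nonnegative.

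The new vertices of $B_1$ are the points $v+je$, $1\le j\le k$, on the edges $\langle e,v\rangle$ with $v\notin A$. For $\sigma\in B$, the set $\sigma\cap\{u\ge0\}$ is a simplicial cone. It is spanned by the vertices of $\sigma$ in $A$ and, if $e\in\sigma$, by the points $v+ke$ for the other vertices $v$ of $\sigma$. It is a union of cones of $B_1$ and contains no further vertices of $B_1$, so it is a single cone of $B_1$. Therefore $f$ induces a map of complexes $X_1^+\to B_1^+$.

This map is semistable. Indeed, a vertex of $X_1^+$ outside $X_A$ has the form $w+x_1+\dots+x_r$ with $r\ge0$, $w$ as in \eqref{eq:vertex}, and $f(x_i)=e$. The function $u\circ f$ vanishes at this vertex. Its image is therefore $v+ke$, which is a vertex of $B_1$.

Replace $f$ by the reduction $X_1\times_BB_1\to B_1$, which is trivial over $A$. Over $B_1^+$ it agrees with $X_1^+\to B_1^+$. Every cone of $B_1$ containing $e$ lies in $B_1^+$, because $u(e)>0$. So we may assume that $B$ is regular and that $f$ is semistable over $A$ and over every cone containing $e$.

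\emph{Step 3: the complement of $e$.} For this new $B$, again let $p\colon B\to D=B\setminus e$ be the projection. By Step 2, a cone of $X$ that does not lie over $D$ is regular and has the form $\tau_E\times\tau_1$, where all vertices of $\tau_E$ map to $e$ and $\tau_1\in X_D$. So there is a projection $q\colon X\to X_D$, which is the identity on $X_D$ and satisfies $f\circ q=p\circ f$.

By induction, $X_D\to D$ has a semistable reduction $(X'_D,D')$ that is trivial over $A\setminus e$. Put
\[
B'=B\times_DD',\qquad X'=X\times_{X_D}X'_D,
\]
with the support functions pulled back along $p$ and $q$. This is a reduction of $f$. Besides the cones of $D'$ and $X'_D$, its cones are the regular products $\langle e\rangle\times\delta'$ and $\tau_E\times\tau_1'$. Each vertex of $X'$ maps to $e$, to a vertex of $D'$, or to zero. So the reduction is semistable. It is trivial over $A$ because $p(A)\subset A\setminus e$ and $q(X_A)\subset X_{A\setminus e}$.
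\end{proof}

Since Theorem~\ref{thm:relative} never revises earlier choices, it can be iterated over an infinite base.

\begin{theorem}\label{thm:infinite}
Let $f\colon X\to B$ be a map of complexes with finitely many classes of cones of $X$ over each class of cones of $B$. Let $A\subset B$ be a possibly empty subcomplex such that $A$ and $X_A$ are simple and $X_A\to A$ is semistable. Then $f$ has a semistable reduction $(X',B')$, trivial over $A$, with $X'$ and $B'$ simple.
\end{theorem}
\begin{proof}
Suppose the reduction and its support functions have been built over $A$ and over all cones of dimension less than $d$. Let $\sigma$ represent a class of $d$-dimensional cones outside $A$. Let $\bar\sigma$ be the subcomplex it generates, and let $C\subset\bar\sigma$ consist of the cones of smaller dimension. The complexes $\bar\sigma$ and $X_{\bar\sigma}$ are finite.

Lemma~\ref{lem:extend} extends the given reduction $(X'_C,C')$ to a reduction of $X_{\bar\sigma}\to\bar\sigma$ by simple complexes. Apply Theorem~\ref{thm:relative} to the result, with the subcomplex $C'$. The composite is a semistable reduction over $\bar\sigma$ by simple complexes. By (P2), its support functions extend the given ones. Different classes of dimension $d$ are treated independently, and each cone is dealt with after finitely many steps.
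\end{proof}

\section{Proof of Theorems~\ref{C} and~\ref{D}}
Both theorems follow from Theorem~\ref{thm:infinite}, applied to two different maps of complexes. We finish with examples showing that their hypotheses are needed.

\subsection{The proofs}
\begin{proof}[Proof of Theorem~\ref{C}]
Recall the complex $\mathbf B$ of pairs $(\sigma,S)$. Let $\mathbf X$ be the following complex. Its cones are the cones $\tau$ equipped with a pair $(\sigma,S)$ and a map $a\colon\tau\to\sigma$ that belongs to $S$ and meets $\sigma^\circ$. A face of $\tau$ is equipped with the smallest face of $(\sigma,S)$ containing its image. The identifications are the isomorphisms that lie over isomorphisms of pairs.

Since each $S$ is finite, $\mathbf X\to\mathbf B$ satisfies the hypothesis of Theorem~\ref{thm:infinite} with $A=\emptyset$. Fix a semistable reduction of it.

Given $(f,S)$, each $(\sigma_y,S_y)$ is a cone of $\mathbf B$, and each $\sigma_x$, with $a_x$ and $S_{f(x)}$, is a cone of $\mathbf X$. On suitable charts at $y$ and $x$, the data at the other points are faces of these cones. By Section~\ref{sec:stacks}, the fixed reduction therefore defines a projective log alteration $Y'\to Y$ and a projective log modification $X'\to X\times_YY'$, and $X'\to Y'$ is monoidally semistable. Strict morphisms do not change $\sigma_y$, $S_y$ or $a_x$, so the construction commutes with them.
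\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Apply Theorem~\ref{C} with the canonical bound of Proposition~\ref{prop:smooth}(2). Log alterations are log \'etale, so $Y'$ is log regular and $X'\to Y'$ is log smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
By Proposition~\ref{prop:smooth}(1), the map $\Sigma(X)\to\Sigma(Y)$ satisfies the finiteness hypothesis of Theorem~\ref{thm:infinite}. Let $A\subset\Sigma(Y)$ consist of the cones whose strata meet $U$. This is a subcomplex because $U$ is open.

A stratum of $X$ whose cone lies over $A$ dominates a stratum meeting $U$, so it meets $f^{-1}(U)$. Hence $\Sigma(X)_A\to A$ is semistable. Two rays of the cone at a point are identified exactly when the corresponding branches of the boundary belong to the same irreducible divisor. Irreducible divisors remain irreducible on open substacks that meet them, so strict semistability over $U$ shows that $A$ and $\Sigma(X)_A$ are simple.

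Theorem~\ref{thm:infinite} and Lemma~\ref{lem:sigma} now give a semistable reduction of $f$ that is an isomorphism over $U$. Along a boundary divisor of $X'$ or $Y'$, the class of its ray in the subdivided complex is constant. These complexes are simple, so no boundary divisor has two branches through one point. The reduction is thus strictly semistable.
\end{proof}

\subsection{Counterexamples}
We work over a field of characteristic different from $2$.

\begin{example}\label{ex:unbounded}
For $m\ge1$, let $X_m$ be the toric variety of the cone $\RR_{\ge0}^{2m}$ with lattice $\ZZ^{2m}+\ZZ(\frac12,\dots,\frac12)$. The sum of the coordinates defines a morphism $f\colon\coprod_mX_m\to\mathbb A^1$. It is log smooth and saturated, so it has bounded lattice images.

A log alteration of $\mathbb A^1$ is a root stack of some order $c$. In a semistable reduction, the vertices of a maximal cone for $X_m$ would have coordinate sum $c$. They would generate the lattice of all points with coordinate sum in $c\ZZ$, which is not contained in $\ZZ^{2m}$. But for $m>c$, every lattice point of the cone with coordinate sum $c$ lies in $\ZZ^{2m}$. So $f$ has no semistable reduction.
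\end{example}

\begin{example}\label{ex:monodromy}
Let $Y=\mathbb A^2$ with coordinates $s,t$, and let $\widetilde X$ be the toric variety
\[
pq=sx,\qquad xy=t
\]
over $Y$. It is log smooth over $Y$ and strictly semistable over $U=\{t\ne0\}$. Let $\iota$ be the involution exchanging $p$ and $q$, and let $X$ be the quotient of $\widetilde X\times\mathbb G_m$ by the free involution $(\iota,-1)$. Then $X\to Y$ is log smooth, and it is semistable over $U$, though not strictly. We claim that it has no semistable reduction that is an isomorphism over $U$.

The monodromy along the closed stratum of $X$ is $\iota$. So such a reduction would give an $\iota$-invariant subdivision of
\[
\tau=\{(p,q,s,x,y)\in\RR_{\ge0}^5\mid p+q=s+x\},\qquad f(p,q,s,x,y)=(s,x+y).
\]
This subdivision would contain the face $\alpha=\{x=y=0\}$, with vertices $b_1=(1,0,1,0,0)$ and $b_2=(0,1,1,0,0)$. Let $\gamma$ be a maximal cone containing $\alpha$, with further vertices $w_1,w_2$. The cones containing $\alpha$ are determined by their images modulo $\spn\alpha$, and $\iota$ acts trivially on this quotient. Hence $\iota$ preserves $\gamma$ and fixes $w_1$ and $w_2$.

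Semistability forces $f(w_1)=f(w_2)$, since neither $w_i$ lies in $\alpha$. The lattice of $\gamma$ contains $N_\tau\cap\ker f$, so this group is generated by $b_1-b_2$ and $w_1-w_2$. The form $p-q$ is even on both generators. However, it takes the value $1$ at $(1,0,0,1,-1)\in N_\tau\cap\ker f$. This contradiction proves the claim.

The same computation shows that no $\iota$-equivariant semistable reduction of $\widetilde X\to Y$ is an isomorphism over $U$. Thus the functoriality of Theorem~\ref{C} and the conclusion of Theorem~\ref{D} cannot be achieved by one construction.
\end{example}

\end{document}
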